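\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{\quad}
\newcommand{\mm}{\mathrm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of Nonlinear Thermal Instability\\ for a Viscous Gas without Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Jiang proved that a viscous ideal gas without heat conduction, at rest under uniform gravity in a bounded three-dimensional domain, is nonlinearly unstable in the sense of Hadamard once Schwarzschild's instability condition holds at one point. We give a short proof of this theorem. Only the velocity is perturbed, and in Lagrangian coordinates the problem becomes a single equation for the displacement. One resolvent estimate controls its linear part. One application of the contraction principle then yields the solution up to the escape time, together with its distance from the linear solution. No local existence theory, higher-order energy estimate, correction of the initial data or bootstrap argument is needed. We also obtain the instability of the density without any monotonicity assumption on the equilibrium.
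\end{abstract}
\end{frontmatter}

\section{Introduction}

A gas at rest under gravity can overturn if its temperature falls too fast with height: a parcel lifted adiabatically is then lighter than its new surroundings and keeps rising. Schwarzschild \cite{Sch} turned this observation into a stability criterion, which was later justified for the linearized inviscid equations, see \cite{KK,Ros}. For a viscous gas without heat conduction, Guidoboni and Padula \cite{GP} proved linear stability on the stable side of the criterion. Jiang \cite{J} proved nonlinear instability on the other side, in any smooth bounded domain.

Jiang's proof follows the bootstrap method of Guo and Strauss \cite{GS}, in the form given in \cite{GHS}. It starts from a growing mode, found by the variational method of Guo and Tice \cite{GT}. It then needs a local existence theorem, an $H^3$ energy inequality of Matsumura--Nishida type \cite{MN}, a nonlinear elliptic problem that restores the compatibility condition, and an $L^2$ error estimate. The energy inequality, with its interior, tangential, normal and Stokes estimates, is the longest part. We know of no other proof of the theorem. The same scheme underlies later results for related viscous models \cite{JTW,JJ,JJZ}, the last two of them in Lagrangian coordinates. For the incompressible two-phase Rayleigh--Taylor problem, Pr\"uss and Simonett \cite{PS} instead combined maximal regularity with an abstract theorem of Henry \cite{Hen}. Their result gives escape in the norm of the phase space, but not $L^2$ lower bounds at a prescribed time.

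Here we obtain Jiang's theorem from a resolvent estimate and a contraction. We begin by recalling the problem.

\subsection{Rayleigh--B\'enard problem}

Let $\Omega\subset\mathbb{R}^3$ be a bounded domain with smooth boundary. The density $\rho$, velocity $u$ and specific internal energy $e$ of the gas obey
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
\rho(u_t+u\cdot\nabla u)+\nabla p=\mu\Delta u+\mu_0\nabla\dv u-g\rho e_3,\\[1mm]
\rho(e_t+u\cdot\nabla e)+p\dv u=\Phi(\nabla u),
\end{array}\right.
\end{equation}
where $p=a\rho e$, $e_3=(0,0,1)^{\mm T}$ and $\Phi(G):=\mu|G+G^{\mm T}|^2/2+\varsigma(\operatorname{tr}G)^2$. The constants satisfy $a,g,\mu>0$, $2\mu+3\varsigma\geq0$ and $\mu_0=\mu+\varsigma$. In particular $\mu_0>0$ and $\Phi\geq0$. We put $\gamma:=1+a$.

We fix an equilibrium $(\bar\rho,0,\bar e)$ that depends only on $x_3$ and satisfies
\begin{equation}\label{equil}
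\bar\rho,\bar e\in C^4(\bar\Omega),\qquad \bar\rho,\bar e>0\ \mbox{ on }\bar\Omega,\qquad \bar p'=-g\bar\rho,
\end{equation}
where $\bar p:=a\bar\rho\bar e$ and the prime means $\mm d/\mm dx_3$. Schwarzschild's instability condition is
\begin{equation}\label{schw}
\bar\rho'+\frac{g\bar\rho^2}{\gamma\bar p}>0\quad\mbox{at some point of }\Omega.
\end{equation}
With $\varrho:=\rho-\bar\rho$ and $\theta:=e-\bar e$, the Rayleigh--B\'enard problem consists of \eqref{NS} and
\begin{equation}\label{data}
(\varrho,u,\theta)|_{t=0}=(\varrho_0,u_0,\theta_0),\qquad u|_{\partial\Omega}=0.
\end{equation}
As in \cite{J}, classical solutions are those for which $\rho>0$ and $(\varrho,u,\theta)$ is continuous in time with values in $H^3$. By the equations, $(\varrho_t,\theta_t)$ is then continuous in $H^2$ and $u_t$ in $H^1$.

\subsection{Main result}

We write $H^k:=H^k(\Omega)$, with norm $\|\cdot\|_k$, and $\int:=\int_\Omega\mm dx$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product (Hermitian for complex functions) or the pairing of $H^{-1}$ with $H_0^1$. For matrices we use $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv M)_i=\sum_j\partial_jM_{ij}$. For $1\leq T\leq\infty$ we set $L^2_TH^k:=L^2(0,T;H^k)$, $H^j_TH^k:=H^j(0,T;H^k)$ and
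$$X_T:=H^1_T(H^4\cap H_0^1)\cap H^2_TH^2,\qquad Y_T:=L^2_TH^2\cap H^1_TL^2.$$
The constants $C$, $C_i$ and those implied by $\lesssim$ and $O(\cdot)$ may depend on $\Omega$, the physical parameters, the equilibrium and the field $\bar u_0$ below. Unless stated otherwise they depend on nothing else, in particular not on $T$, $\lambda$, $\delta$ or $\varepsilon$.

\begin{thm}\label{main}
Assume \eqref{equil} and \eqref{schw}. There exist $\bar u_0\in C_0^\infty(\Omega)$ and positive constants $\Lambda$, $m_0$, $\varepsilon$, $\delta_0$ with the following property. For every $\delta\in(0,\delta_0)$, the problem \eqref{NS}, \eqref{data} with
$$(\varrho_0,u_0,\theta_0)=(0,\delta\bar u_0,0)$$
has a unique classical solution $(\varrho,u,\theta)\in C^0([0,T^{\max}),H^3)$, where $T^{\max}$ is its maximal existence time. Moreover,
$$T^\delta:=\frac1\Lambda\ln\frac{2\varepsilon}{m_0\delta}\in(0,T^{\max})$$
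and
\begin{equation}\label{escape}
\|(u_1,u_2)(T^\delta)\|_{0}\geq\varepsilon,\qquad\|u_3(T^\delta)\|_{0}\geq\varepsilon,\qquad\|\varrho(T^\delta)\|_{0}\geq\varepsilon.
\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{J} asserts the same, without the last inequality, for data $\delta(\bar\varrho_0,\bar u_0,\bar\theta_0)+\delta^2(\bar\varrho_0,u_{\mm r},\bar\theta_0)$ with suitable $\bar\varrho_0,\bar u_0,\bar\theta_0,u_{\mm r}\in H^3$. It follows on taking $\bar\varrho_0=\bar\theta_0=0$ and $u_{\mm r}=0$. Our $\Lambda$ is the sharp growth rate of \cite{J}. The proof there uses a corrected growing mode as data. Ours works for every $\bar u_0$ outside a proper linear subspace of $C_0^\infty(\Omega)$, see Proposition \ref{pro:evol}.
\end{rem}

\begin{rem}
The lower bound for $\varrho$ was obtained in \cite[Remark 1.2]{J} under the further assumption $\bar\rho'\geq0$. The horizontally periodic layer of \cite[Remark 1.1]{J} is covered by the proof below, with all functions taken horizontally periodic.
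\end{rem}

The proof has three steps. First, we write the problem as
$$\bar\rho\eta_{tt}+A\eta_t+K\eta=\dv N(\eta)$$
for the displacement $\eta$, where $A$ is the Lam\'e operator. The Laplace transform turns the left side into a strongly elliptic system, so ordinary elliptic regularity supplies all higher derivatives. It also shows that a compactly supported velocity produces a linear solution asymptotic to a fastest growing mode. Second, we check that $N$ is quadratic and loses no derivatives. Since $\eta(0)=0$, the term $N(\eta)$ vanishes at $t=0$, and this is why the data need no correction. Third, we solve the equation on all of $[0,T^\delta+1]$ at once. The quadratic term grows at the rate $2\Lambda>\Lambda$, so an exponential weight makes the contraction uniform in $\delta$.

Several ingredients are known. The Lagrangian fixed point approach to compressible flow is classical, see \cite{Tani,Dan}, and the reduction of the resolvent problem to a Lam\'e system is used by Enomoto and Shibata \cite{ES}. The equation for $\eta$ is of Kelvin--Voigt type, a class whose stability was studied through linearization by Potier-Ferry \cite{PF}. Our definition of $\Lambda$ restates the variational principle of \cite{GT,J}; compare also Barston \cite{Bar}. The identity \eqref{K2} and the argument that neither velocity component of the mode vanishes come from \cite{J}. The exponential weight is borrowed from the usual construction of unstable solutions, as in \cite[Section 5.1]{Hen}. The simplification comes from combining these tools with the above choice of data. No result of \cite{J} is assumed.

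Sections \ref{sec:lin}, \ref{sec:est} and \ref{sec:non} carry out the three steps. The textbook facts (A1)--(A3) that we use are stated in the appendix.

\section{Linear instability}\label{sec:lin}

\subsection{The equation for the displacement}

Let $\varrho_0=\theta_0=0$. Given the mass equation, the energy equation is equivalent to
$$p_t+u\cdot\nabla p+\gamma p\dv u=a\Phi(\nabla u).$$
Let $\zeta(t,y)=y+\eta(t,y)$ be the flow of $u$, and put $F:=I+\nabla\eta$ and $J:=\det F$. Then $(\nabla u)\circ\zeta=\nabla\eta_tF^{-1}$ and $J_t=J(\dv u)\circ\zeta$. Hence the equations for $\rho$ and $p$ can be integrated:
\begin{equation}\label{lagr}
(\rho,u,p)\circ\zeta=\Big(\frac{\bar\rho}{J},\ \eta_t,\ \frac{\bar p+h}{J^{\gamma}}\Big),\qquad h:=a\int_0^tJ^\gamma\Phi(\nabla\eta_tF^{-1})\,\mm d\tau.
\end{equation}
The viscous force is $\dv S(\nabla u)$ with $S(G):=\mu G+\mu_0(\operatorname{tr}G)I$. We compose the momentum equation with $\zeta$ and multiply it by $J$. Piola's identity $J(\dv M)\circ\zeta=\dv(J(M\circ\zeta)F^{-\mm T})$ and the relation $-g\bar\rho e_3=\dv(\bar pI)$ give
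$$\bar\rho\eta_{tt}=\dv\big[JS(\nabla\eta_tF^{-1})F^{-\mm T}-(\bar p+h)J^{-a}F^{-\mm T}+\bar pI\big].$$
Now $J^{-a}F^{-\mm T}=I-a(\dv\eta)I-\nabla\eta^{\mm T}+O(|\nabla\eta|^2)$. Separating the linear terms, we arrive at
\begin{equation}\label{eta}
L(\partial_t)\eta=\dv N(\eta),\qquad\eta|_{\partial\Omega}=0,\qquad(\eta,\eta_t)|_{t=0}=(0,u_0),
\end{equation}
where $L(\lambda):=\lambda^2\bar\rho+\lambda A+K$, $A:=-\mu\Delta-\mu_0\nabla\dv$,
\begin{equation}\label{K}
\begin{aligned}
K\phi:={}&-\dv\big[\bar p\big(a(\dv\phi)I+\nabla\phi^{\mm T}\big)\big]\\
={}&\nabla(g\bar\rho\phi_3-\gamma\bar p\dv\phi)-g\dv(\bar\rho\phi)e_3,
\end{aligned}
\end{equation}
and
\begin{equation}\label{N}
\begin{aligned}
N(\eta):={}&\big[JS(\nabla\eta_tF^{-1})F^{-\mm T}-S(\nabla\eta_t)\big]\\
&-\bar p\big[J^{-a}F^{-\mm T}-I+a(\dv\eta)I+\nabla\eta^{\mm T}\big]-hJ^{-a}F^{-\mm T}.
\end{aligned}
\end{equation}
The operators $A,K:H_0^1\to H^{-1}$ are bounded and symmetric; for $K$ this is visible from the first line of \eqref{K}. For real $\phi\in H_0^1$, the two lines of \eqref{K} give
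\begin{align}
\langle K\phi,\phi\rangle&=\int\bar p\Big(a(\dv\phi)^2+\sum_{i,j}\partial_i\phi_j\,\partial_j\phi_i\Big)\label{K1}\\
&=\int\gamma\bar p\Big(\dv\phi-\frac{g\bar\rho}{\gamma\bar p}\phi_3\Big)^2-g\int\Big(\bar\rho'+\frac{g\bar\rho^2}{\gamma\bar p}\Big)\phi_3^2.\label{K2}
\end{align}

\subsection{The growth rate}

We first find the fastest growing solutions $\ee^{\Lambda t}w$ of $L(\partial_t)\eta=0$.

\begin{pro}\label{pro:rate}
There is $\Lambda>0$ such that $Q:=L(\Lambda):H_0^1\to H^{-1}$ has the following properties.
\begin{enumerate}
\item[(1)] $Q\geq0$, and $\ker Q$ is a nonzero finite-dimensional subspace of $H^4\cap H_0^1$. Every $f\in H^2$ that is $L^2$-orthogonal to $\ker Q$ lies in $Q(H^4\cap H_0^1)$.
\item[(2)] If $0\neq w\in\ker Q$, then none of $(w_1,w_2)$, $w_3$ and $\dv(\bar\rho w)$ vanishes identically.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Take $0\neq\psi\in C_0^\infty(\Omega)$ supported where the inequality \eqref{schw} holds, and let $\phi=\bar p^{-1/\gamma}(0,-\partial_3\psi,\partial_2\psi)^{\mm T}$. The first integral in \eqref{K2} vanishes, so $\langle K\phi,\phi\rangle<0$. Thus $L(0)$ is not nonnegative. On the other hand, for $\lambda\geq0$ and all $\phi\in H_0^1$, \eqref{K2} gives
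\begin{equation}\label{gard}
\langle L(\lambda)\phi,\phi\rangle\geq\lambda\mu\|\nabla\phi\|_0^2+\int(\lambda^2\bar\rho-C)|\phi|^2.
\end{equation}
Hence the closed set $\{\lambda\geq0\mid L(\lambda)\geq0\}$ is nonempty, and its least element $\Lambda$ is positive.

By \eqref{gard} and Rellich's theorem, the symmetric operator $Q$ is the sum of a coercive and a compact operator. By the Fredholm alternative, its kernel has finite dimension and its range is the annihilator of the kernel. If the kernel were trivial, $Q$ would be a nonnegative isomorphism, hence coercive. Then $L(\lambda)\geq0$ for some $\lambda\in(0,\Lambda)$, which is impossible. The $H^4$ regularity follows from (A1).

(2) Since $Qw=0$, we have $\langle Kw,w\rangle<0$. By \eqref{K2}, $w_3\not\equiv0$. If $(w_1,w_2)\equiv0$, then \eqref{K1} would give $\langle Kw,w\rangle=\int\gamma\bar p(\partial_3w_3)^2\geq0$.

Finally, suppose that $\dv(\bar\rho w)\equiv0$. Then $\dv w=-\bar\rho'w_3/\bar\rho$, and the third component of $Qw=0$ reads
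$$\Lambda^2\bar\rho w_3-\Lambda\mu\Delta w_3+\partial_3(cw_3)=0,\qquad c:=g\bar\rho+(\gamma\bar p+\Lambda\mu_0)\bar\rho'/\bar\rho.$$
Testing with $\tanh(nw_3)$, as in the usual proof of $L^1$ contraction, we get
$$\Lambda^2\int\bar\rho w_3\tanh(nw_3)\leq\int c\,\frac{nw_3}{\cosh^2(nw_3)}\,\partial_3w_3.$$
As $n\to\infty$, dominated convergence yields $\int\bar\rho|w_3|\leq0$, a contradiction.
\end{proof}

\subsection{The linear evolution}

The operator $B:=2\Lambda\bar\rho+A$ is coercive on $H_0^1$, and
\begin{equation}\label{shift}
L(\Lambda+s)=s^2\bar\rho+sB+Q.
\end{equation}
All three coefficients are nonnegative. This gives the estimate on which the proof rests.

\begin{lem}\label{lem:res}
If $\re\lambda>\Lambda$, then $L(\lambda):H^4\cap H_0^1\to H^2$ is an isomorphism, and $L(\lambda)\phi=f$ implies
\begin{equation}\label{res}
|\lambda|\|\phi\|_4+|\lambda|^2\|\phi\|_2\lesssim\frac{|\lambda|}{|\lambda-\Lambda|}\big(\|f\|_2+|\lambda|\|f\|_0\big).
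\end{equation}
\end{lem}

\begin{proof}
Put $s=\lambda-\Lambda$. For $\phi\in H_0^1$, \eqref{shift} gives
\begin{equation}\label{form}
s^{-1}\langle L(\lambda)\phi,\phi\rangle=s\langle\bar\rho\phi,\phi\rangle+\langle B\phi,\phi\rangle+s^{-1}\langle Q\phi,\phi\rangle.
\end{equation}
Both $s$ and $s^{-1}$ have positive real part, so the real part of \eqref{form} is at least $\langle B\phi,\phi\rangle$. The Lax--Milgram lemma and (A1) give the isomorphism, and
$$\|\phi\|_1^2\lesssim|s|^{-1}\|f\|_0\|\phi\|_0.$$
If $|s|\geq1$, the last two terms of \eqref{form} are $O(\|\phi\|_1^2)$, so $|s|\|\phi\|_0^2$ obeys the same bound. Since $|\lambda|\lesssim\max\{1,|s|\}$, in all cases
\begin{equation}\label{low}
|\lambda|^2\|\phi\|_0\lesssim|\lambda/s|\,\|f\|_0.
\end{equation}

Next write the equation as $(A+\lambda^{-1}K)(\lambda\phi)=f-\lambda^2\bar\rho\phi$. By \eqref{K}, the operator on the left has the form required in (A1), with $b=\mu_0+\gamma\bar p/\lambda$. We have $\re b>0$, and the coefficients are bounded in $C^3$ uniformly in $\lambda$, because $|\lambda|>\Lambda$. Therefore
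$$|\lambda|\|\phi\|_{k+2}\lesssim\|f\|_k+|\lambda|^2\|\phi\|_k\qquad(k=0,2).$$
Since $|\lambda/s|\geq1$, the case $k=0$ and \eqref{low} give $|\lambda|\|\phi\|_2\lesssim|\lambda/s|\,\|f\|_0$. Inserting this in the case $k=2$ proves \eqref{res}.
\end{proof}

We now transfer this estimate to the time-dependent problem.

\begin{pro}\label{pro:evol}
\begin{enumerate}
\item[(1)] Let $\sigma=3\Lambda/2$ and $1\leq T<\infty$. There is a linear map $\mathcal G_T:\{f\in Y_T\mid f(0)=0\}\to X_T$ such that $\xi=\mathcal G_Tf$ solves
\begin{equation}\label{inh}
L(\partial_t)\xi=f,\qquad\xi(0)=\xi_t(0)=0,
\end{equation}
and $\|\ee^{-\sigma t}\xi\|_{X_T}\lesssim\|\ee^{-\sigma t}f\|_{Y_T}$.
\item[(2)] Let $\bar u_0\in C_0^\infty(\Omega)$ be such that $\bar\rho\bar u_0$ is not $L^2$-orthogonal to $\ker Q$. Then the equation $L(\partial_t)\eta^{\mm l}=0$ with $\eta^{\mm l}(0)=0$, $\eta^{\mm l}_t(0)=\bar u_0$ has a solution of the form
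\begin{equation}\label{linsol}
\eta^{\mm l}=\ee^{\Lambda t}(w+z),\qquad0\neq w\in\ker Q,\quad z\in X_\infty.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
(1) Extend $f$ by $f(2T-t)$ on $[T,2T]$ and by zero afterwards. Since $f(0)=0$ and the weight decreases, $\|\ee^{-\sigma t}f\|_{Y_\infty}\lesssim\|\ee^{-\sigma t}f\|_{Y_T}$. The Laplace transform $\hat f$ is entire with values in $H^2$, and $\lambda\hat f$ is the transform of $f_t$. The function
$$\phi(\lambda):=L(\lambda)^{-1}\hat f(\lambda)\in H^4\cap H_0^1$$
is holomorphic for $\re\lambda>\Lambda$. For $\re\lambda>\sigma$ the factor $|\lambda|/|\lambda-\Lambda|$ is bounded. So by \eqref{res} and (A2),
\begin{equation}\label{hardy}
\phi,\ \lambda\phi\in\mathcal H_\sigma(H^4\cap H_0^1),\qquad\lambda^2\phi\in\mathcal H_\sigma(H^2),
\end{equation}
with norms $\lesssim\|\ee^{-\sigma t}f\|_{Y_\infty}$. By (A2) again, these three functions are the transforms of some $\xi$, $\xi_1$, $\xi_2$. The injectivity of the transform gives $\xi=\int_0^t\xi_1\,\mm d\tau$, $\xi_1=\int_0^t\xi_2\,\mm d\tau$ and \eqref{inh}. Thus $\|\ee^{-\sigma t}\xi\|_{X_\infty}\lesssim\|\ee^{-\sigma t}f\|_{Y_\infty}$. The function $\xi$ is real, because $f$ and the coefficients of $L$ are real. We restrict it to $(0,T)$.

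(2) As $B$ is positive definite, there is a unique $w\in\ker Q$ such that
\begin{equation}\label{w}
\langle Bw-\bar\rho\bar u_0,\psi\rangle=0\quad\mbox{for all }\psi\in\ker Q,
\end{equation}
and $w\neq0$ by assumption. Choose a smooth $\chi(t)$ equal to $1$ near $t=0$ and to $0$ for $t\geq1/2$. We join the data to the growing mode by setting
$$\eta^{\mm a}:=\chi\Big(t\bar u_0-\frac{t^2}{2\bar\rho}A\bar u_0\Big)+(1-\chi)\ee^{\Lambda t}w,\qquad f:=L(\partial_t)\eta^{\mm a}.$$
Then $f$ is smooth in $t$ with values in $H^2$, and it vanishes at $t=0$ and for $t\geq1/2$. It suffices to solve \eqref{inh} with $\ee^{-\Lambda t}\xi\in X_\infty$, for then $\eta^{\mm l}:=\eta^{\mm a}-\xi$ is as required. By the argument in (1), we only need \eqref{hardy} with $\Lambda$ in place of $\sigma$.

Let $v=\ee^{-\Lambda t}\eta^{\mm a}$. By \eqref{shift}, $\ee^{-\Lambda t}f=(\bar\rho v_t+Bv)_t+Qv$. Hence, for $\psi\in\ker Q$,
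$$\langle\hat f(\Lambda),\psi\rangle=\langle\bar\rho v_t+Bv,\psi\rangle\big|_{t=0}^{t=1}=\langle Bw-\bar\rho\bar u_0,\psi\rangle=0.$$
By Proposition \ref{pro:rate}, $\hat f(\Lambda)=L(\Lambda)\phi_0$ for some $\phi_0\in H^4\cap H_0^1$. On the half-disc $\re\lambda>\Lambda$, $|\lambda-\Lambda|\leq1$ we therefore have
$$L(\lambda)(\phi(\lambda)-\phi_0)=\hat f(\lambda)-L(\lambda)\phi_0=O(|\lambda-\Lambda|)\quad\mbox{in }H^2,$$
and \eqref{res} shows that $\phi$ is bounded in $H^4$ there. In the rest of the half-plane $\re\lambda>\Lambda$, the factor $|\lambda|/|\lambda-\Lambda|$ in \eqref{res} is at most $1+\Lambda$. Together these bounds give \eqref{hardy} with $\Lambda$ in place of $\sigma$.
\end{proof}

\section{Nonlinear estimates}\label{sec:est}

This section contains a product estimate for $N$ and a uniqueness lemma. For $1\leq T<\infty$ let
$$\omega(t):=\ee^{3\Lambda(T-t)/4},\qquad0\leq t\leq T.$$
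Since $\omega_t/\omega$ is constant, moving $\omega$ or $\omega^2$ across the time derivatives in our norms gives equivalent norms, uniformly in $T$. As $\omega\geq1$, it follows that
\begin{equation}\label{mono}
\|\eta\|_{X_T}\lesssim\|\omega\eta\|_{X_T}\lesssim\|\omega^2\eta\|_{X_T}.
\end{equation}

\begin{lem}\label{lem:N}
There is $r_0>0$, independent of $T$, such that
\begin{equation}\label{Nest}
\|\omega^2\dv(N(\eta)-N(\tilde\eta))\|_{Y_T}\lesssim r\|\omega(\eta-\tilde\eta)\|_{X_T}
\end{equation}
whenever $\|\omega\eta\|_{X_T},\|\omega\tilde\eta\|_{X_T}\leq r\leq r_0$. Moreover, $N(0)=0$, and $N(\eta)|_{t=0}=0$ if $\eta(0)=0$.
\end{lem}

\begin{proof}
Let $U:=H^1_TH^3$, $V:=L^2_TH^3\cap H^1_TH^1$ and $W:=L^2_TH^3$, so that $U\subset V\subset W$. By (A3), $U\subset C^0([0,T],H^3)$ and $V\subset C^0([0,T],H^2)$ uniformly in $T$. The product rule and (A3) then give
\begin{equation}\label{prod}
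\|f_1f_2\|_Z\lesssim\|f_1\|_U\|f_2\|_Z\quad(Z=U,V,W),\qquad\|f_1f_2\|_W\lesssim\|f_1\|_V\|f_2\|_V.
\end{equation}
Since $\omega^2(t)=\ee^{-3\Lambda(t-\tau)/2}\omega^2(\tau)$, Young's convolution inequality gives
\begin{equation}\label{young}
\Big\|\omega^2\int_0^tf\,\mm d\tau\Big\|_U\lesssim\|\omega^2f\|_W.
\end{equation}
Also, by the definition of $X_T$,
\begin{equation}\label{grad}
\|\nabla\eta\|_U+\|\omega\nabla\eta\|_U+\|\omega\nabla\eta_t\|_V\lesssim\|\omega\eta\|_{X_T}.
\end{equation}

Let $\partial\eta$ stand for any entry of $\nabla\eta$. By \eqref{N} and Taylor expansion, each entry of $\omega^2N(\eta)$ is a finite sum of terms
$$\beta\,(\omega\partial\eta)(\omega\partial\eta_t),\qquad\bar p\,\beta\,(\omega\partial\eta)(\omega\partial\eta),\qquad\beta\,\omega^2\!\int_0^t\beta\,\partial\eta_t\,\partial\eta_t\,\mm d\tau,$$
where each $\beta=\beta(\nabla\eta)$ is some fixed function, analytic near $0$. By \eqref{prod}, $U$ is a Banach algebra with a constant independent of $T$. Summing the power series of $\beta$, we get for small $r_0$
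$$\|\beta(\nabla\eta)-\beta(\nabla\tilde\eta)\|_U\lesssim\|\omega(\eta-\tilde\eta)\|_{X_T}.$$
In particular (take $\tilde\eta=0$), multiplication by $\beta(\nabla\eta)$ is uniformly bounded on $V$ and on $W$. So is multiplication by $\bar p$.

By \eqref{prod}--\eqref{grad}, each of the three terms is now $O(r^2)$ in $V$. For the last one, this follows from \eqref{young} and $\|(\omega\partial\eta_t)(\omega\partial\eta_t)\|_W\lesssim r^2$. Replacing $\eta$ by $\tilde\eta$ in one factor at a time, the same inequalities give
$$\|\omega^2(N(\eta)-N(\tilde\eta))\|_V\lesssim r\|\omega(\eta-\tilde\eta)\|_{X_T}.$$
Since $\dv:V\to Y_T$ is bounded, \eqref{Nest} follows. The last two assertions are clear from the form of the terms.
\end{proof}

Uniqueness follows from the usual $L^2$ comparison of two solutions.

\begin{lem}\label{lem:uniq}
The problem \eqref{NS}, \eqref{data} has at most one classical solution on any interval $[0,T]$.
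\end{lem}

\begin{proof}
Let $(\rho^{\mm d},u^{\mm d},p^{\mm d})=(\rho,u,p)-(\tilde\rho,\tilde u,\tilde p)$ be the difference of two solutions. In this proof, constants may depend on both. The solutions are bounded in $C^1(\bar\Omega)$, and $\tilde u_t$ is bounded in $H^1\subset L^3$. Subtracting the equations, we find
\begin{align*}
|(\partial_t+u\cdot\nabla)(\rho^{\mm d},p^{\mm d})|&\lesssim|(\rho^{\mm d},u^{\mm d},p^{\mm d})|+|\nabla u^{\mm d}|,\\
|\rho(\partial_t+u\cdot\nabla)u^{\mm d}+Au^{\mm d}+\nabla p^{\mm d}|&\lesssim|u^{\mm d}|+|\rho^{\mm d}|(1+|\tilde u_t|).
\end{align*}
Let $E=\int(|\rho^{\mm d}|^2+|p^{\mm d}|^2+\rho|u^{\mm d}|^2)$. We test with $(\rho^{\mm d},p^{\mm d})$ and $u^{\mm d}$, integrate by parts, and use
$$\int|\rho^{\mm d}||\tilde u_t||u^{\mm d}|\leq\|\rho^{\mm d}\|_0\|\tilde u_t\|_{L^3}\|u^{\mm d}\|_{L^6}\lesssim E^{1/2}\|\nabla u^{\mm d}\|_0.$$
This gives $E_t+2\mu\|\nabla u^{\mm d}\|_0^2\leq C(E+E^{1/2}\|\nabla u^{\mm d}\|_0)$, hence $E_t\leq CE$. Since $E(0)=0$, we have $E\equiv0$.
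\end{proof}

\section{Nonlinear instability}\label{sec:non}

We now prove Theorem \ref{main}. Since $C_0^\infty(\Omega)$ is dense in $L^2$ and $\ker Q\neq\{0\}$, we can fix $\bar u_0$ as in Proposition \ref{pro:evol}(2). Let $\eta^{\mm l}=\ee^{\Lambda t}(w+z)$ be the corresponding linear solution. By Proposition \ref{pro:rate}(2),
$$m_0:=\min\big\{\Lambda\|(w_1,w_2)\|_0,\ \Lambda\|w_3\|_0,\ \|\dv(\bar\rho w)\|_0\big\}>0.$$
Let $\varepsilon>0$ be small; each smallness condition below is independent of $\delta$. For $0<\delta<2\varepsilon/m_0$ we have $T^\delta>0$ and $\delta\ee^{\Lambda T^\delta}=2\varepsilon/m_0$. We take $T:=T^\delta+1$.

\medskip\noindent\emph{Step 1: the contraction.}
Since $\omega\eta^{\mm l}=\ee^{\Lambda T}\ee^{-\Lambda(T-t)/4}(w+z)$ with $z\in X_\infty$, we have $\|\omega\delta\eta^{\mm l}\|_{X_T}\leq C_1\varepsilon$. Assume $2C_1\varepsilon\leq r_0$. On the closed set
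$$\mathcal S:=\{\eta\in X_T\mid\eta(0)=0,\ \|\omega\eta\|_{X_T}\leq2C_1\varepsilon\}$$
define $\Gamma\eta:=\delta\eta^{\mm l}+\mathcal G_T\dv N(\eta)$. This is legitimate because $\dv N(\eta)$ vanishes at $t=0$. The weight $\omega^2$ is a constant multiple of $\ee^{-3\Lambda t/2}$. So \eqref{mono}, Proposition \ref{pro:evol}(1) and Lemma \ref{lem:N} yield
$$\|\omega(\Gamma\eta-\Gamma\tilde\eta)\|_{X_T}\leq C\|\omega^2\dv(N(\eta)-N(\tilde\eta))\|_{Y_T}\leq C_2\varepsilon\|\omega(\eta-\tilde\eta)\|_{X_T}.$$
Assume $C_2\varepsilon\leq1/2$. Since $\Gamma0=\delta\eta^{\mm l}$, the map $\Gamma$ is a contraction of $\mathcal S$ into itself. Its fixed point $\eta$ solves \eqref{eta} on $[0,T]$ with $u_0=\delta\bar u_0$. The error $\eta^{\mm d}:=\eta-\delta\eta^{\mm l}=\Gamma\eta-\Gamma0$ satisfies $\|\omega\eta^{\mm d}\|_{X_T}\lesssim\varepsilon^2$. By \eqref{mono} and (A3), for all $t\in[0,T]$,
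\begin{equation}\label{bounds}
\|\eta\|_4+\|\eta_t\|_3\lesssim\varepsilon,\qquad\|\eta^{\mm d}\|_4+\|\eta_t^{\mm d}\|_3\lesssim\varepsilon^2.
\end{equation}

\medskip\noindent\emph{Step 2: return to Eulerian coordinates.}
For small $\varepsilon$, the extension of $\eta(t)$ by zero has Lipschitz constant at most $1/2$ on $\mathbb R^3$. For $0\leq\tau\leq1$, the map $y\mapsto y+\tau\eta(t,y)$ is then a bi-Lipschitz bijection of $\mathbb R^3$. It fixes every point outside $\Omega$, so it maps $\bar\Omega$ onto itself. Thus the segment from $y\in\bar\Omega$ to $\zeta(t,y)=y+\eta(t,y)$ lies in $\bar\Omega$, and $(t,y)\mapsto(t,\zeta(t,y))$ is a $C^1$ diffeomorphism of $[0,T]\times\bar\Omega$.

The map $f\mapsto f\circ\zeta^{-1}$ preserves $C^0([0,T],H^k)$ for $0\leq k\leq3$. For $k=0$, approximate $f$ by continuous functions and use that $J$ is bounded. The other cases follow by induction from
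$$\nabla(f\circ\zeta^{-1})=(F^{-\mm T}\nabla f)\circ\zeta^{-1},\qquad F^{-1}\in C^0([0,T],H^3).$$

Define $(\rho,u,p)$ by \eqref{lagr} and put $e:=p/(a\rho)$. By the proof of Lemma \ref{lem:N}, $h\in H^1_TH^3$. Hence $\bar\rho/J$, $\eta_t$ and $(\bar p+h)/J^\gamma$ belong to $C^0([0,T],H^3)\cap H^1((0,T)\times\Omega)$, and so do $\rho$, $u$, $p$ and $e$. Both $\rho$ and $e$ are positive, as $h\geq0$. The chain rule now allows us to read the derivation of \eqref{eta} backwards. It shows that $(\varrho,u,\theta)$ is a classical solution of \eqref{NS}, \eqref{data} on $[0,T]$ with data $(0,\delta\bar u_0,0)$. By Lemma \ref{lem:uniq}, all classical solutions with these data are restrictions of a single maximal one, and $T^{\max}\geq T>T^\delta$.

\medskip\noindent\emph{Step 3: the lower bounds.}
By \eqref{lagr}, \eqref{bounds} and Taylor's formula, uniformly on $[0,T]\times\bar\Omega$,
$$u\circ\zeta=\eta_t,\qquad\varrho\circ\zeta=\bar\rho/J-\bar\rho\circ\zeta=-\dv(\bar\rho\eta)+O(\varepsilon^2).$$
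The functions $\eta$, $\eta_t$ and $\dv(\bar\rho\eta)$ are $O(\varepsilon)$ in $H^3\subset C^1(\bar\Omega)$. Composition with $\zeta^{-1}$ therefore changes them by $O(\varepsilon^2)$, and
$$(\varrho,u)=(-\dv(\bar\rho\eta),\eta_t)+O(\varepsilon^2).$$
We insert $\eta=\delta\ee^{\Lambda t}(w+z)+\eta^{\mm d}$, take $t=T^\delta$, and use \eqref{bounds} again:
\begin{equation}\label{final}
\Big\|(\varrho,u)(T^\delta)-\frac{2\varepsilon}{m_0}\big(-\dv(\bar\rho w),\Lambda w\big)\Big\|_0\leq C_3\varepsilon\big(\varepsilon+\|(z,z_t)(T^\delta)\|_1\big).
\end{equation}
Fix $\varepsilon$ so that the previous conditions hold and $C_3\varepsilon\leq1/2$. Since $z\in H^2(0,\infty;H^2)$, we have $\|(z,z_t)(t)\|_1\to0$ as $t\to\infty$. As $T^\delta\to\infty$ when $\delta\to0$, there is $\delta_0\in(0,2\varepsilon/m_0)$ such that the right side of \eqref{final} is at most $\varepsilon$ for all $\delta\in(0,\delta_0)$. By the definition of $m_0$, each norm in \eqref{escape} is then at least $2\varepsilon-\varepsilon=\varepsilon$. Theorem \ref{main} is proved.\hfill$\Box$

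\section*{Appendix}

Besides basic Hilbert space theory and the Sobolev embeddings, we have used the following standard facts.

\medskip\noindent\textbf{(A1) Elliptic regularity} \cite[Chapter 4]{McL}.
Let $P\phi=-\mu\Delta\phi-\nabla(b\dv\phi)+P_1\phi$, where $P_1$ has order at most one. Assume that $b$ and the coefficients of $P_1$ are complex functions in $C^3(\bar\Omega)$ and that $\re b\geq0$, so that $P$ is strongly elliptic with constant $\mu$. If $\phi\in H_0^1$ and $P\phi\in H^k$ with $0\leq k\leq2$, then $\phi\in H^{k+2}$ and
$$\|\phi\|_{k+2}\leq C(\|P\phi\|_k+\|\phi\|_0).$$
Here $C$ depends only on $\Omega$, $\mu$ and a bound for the $C^3$ norms of the coefficients.

\medskip\noindent\textbf{(A2) The Paley--Wiener theorem} \cite[Section 1.8]{ABHN}.
Let $H$ be a Hilbert space and $\sigma\in\mathbb R$. Let $\mathcal H_\sigma(H)$ be the space of holomorphic functions $\phi:\{\re\lambda>\sigma\}\to H$ with
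$$\|\phi\|^2_{\mathcal H_\sigma(H)}:=\sup_{\alpha>\sigma}\frac1{2\pi}\int_{\mathbb R}\|\phi(\alpha+\mm i\tau)\|_H^2\,\mm d\tau<\infty.$$
The Laplace transform $\hat f(\lambda)=\int_0^\infty\ee^{-\lambda t}f(t)\,\mm dt$ maps $\{f\mid\ee^{-\sigma t}f\in L^2(0,\infty;H)\}$ bijectively onto $\mathcal H_\sigma(H)$, and $\|\hat f\|_{\mathcal H_\sigma(H)}=\|\ee^{-\sigma t}f\|_{L^2(0,\infty;H)}$.

\medskip\noindent\textbf{(A3) Traces in time and products.}
For $k\geq1$, the spaces $H^1_TH^k$ and $L^2_TH^{k+1}\cap H^1_TH^{k-1}$ embed in $C^0([0,T],H^k)$, see \cite[Chapter 1]{LM}. Applying this on intervals of length one shows that the constants do not depend on $T\geq1$. Leibniz's rule and the embeddings $H^2\subset L^\infty$, $H^1\subset L^4$ give
\begin{align*}
\|f_1f_2\|_k&\lesssim\|f_1\|_3\|f_2\|_k\qquad(0\leq k\leq3),\\
\|f_1f_2\|_3&\lesssim\|f_1\|_2\|f_2\|_3+\|f_1\|_3\|f_2\|_2.
\end{align*}

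\end{document}
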